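\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\lcm}{lcm}
\allowdisplaybreaks

\title{Coprime matchings at the Jacobsthal threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A coprime matching of two intervals of integers is a bijection that pairs coprime numbers. Let $\mc J(n)$ be the maximum of Jacobsthal's function on $[n]$. We prove that the length beyond which any two intervals in $[n]$ have a coprime matching, parity permitting, lies between $\mc J(n)$ and $\mc J(n\log n)$. This determines the threshold of Bohman and Peng asymptotically for almost all $n$, in the sense of logarithmic density. For every length $m\ge\mc J(n\log n)$ we also show that the number of matchings is $m!\,c^m n^{O(1)}$, where $c$ is the constant of Sah and Sawhney. The proofs combine entropy and scaling bounds for permanents with a sieve applied to many integers simultaneously.
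\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\begin{definition}
A \emph{coprime matching} of two finite sets $I,J$ of positive integers is a bijection $\sigma\colon I\to J$ with $\gcd(s,\sigma(s))=1$ for all $s\in I$. We write $M(I,J)$ for the number of these. Let $f(n)$ be the least positive even integer such that $M(I,J)>0$ whenever $I,J\subseteq[n]$ are intervals of the same even length $m\ge f(n)$.
\end{definition}

Bohman and Peng \cite{BP} introduced the threshold $f(n)$ (which we have rounded to an even number) and proved $f(n)\le\exp(O((\log\log n)^2))$. Pomerance \cite{PomM} improved this to $f(n)=O((\log n)^2)$. On the enumerative side, Sah and Sawhney \cite{SS} confirmed a conjecture of Pomerance \cite{PomP} by showing that $M([n],[n])=n!(c+o(1))^n$, where
\[c=\frac12\prod_{p>2}\frac{(p-1)^{2(1-1/p)}}{p\,(p-2)^{1-2/p}}.\]

There are two evident obstructions to a coprime matching. Both intervals may have a strict majority of even elements, or an element of one interval may be coprime to nothing in the other. The second is measured by Jacobsthal's function $j(a)$, the least $j$ such that any $j$ consecutive integers include one coprime to $a$. Put $\mc J(x)=\max_{a\le x}j(a)$. Our main result is that matchings exist, in the predicted number, essentially as soon as these obstructions are excluded.

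\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large, and let $I,J\subseteq[n]$ be intervals of length $m\ge\mc J(n\log n)$ which do not both have a strict majority of even elements. Then $I,J$ have a coprime matching, and
\[M(I,J)=m!\,c^m\,n^{O(1)}=m!\,(c+o(1))^m.\]
Moreover,
\[\mc J(n)\le f(n)\le\mc J(n\log n).\]
\end{theorem}

\begin{remark}
If both intervals have an even majority, the proof gives a bijection in which one pair has greatest common divisor $2$ and all other pairs are coprime. This and Theorem~\ref{thm:main} confirm the two predictions for odd lengths in \cite[Section~2]{PomM}.
\end{remark}

The growth of $\mc J$ is an old open problem. It is known that
\begin{equation}\label{eq:known}
\mc J(n)/\log n\to\infty,\qquad \mc J(n)\ll(\log n)^2;
\end{equation}
see \cite{FGKMT,Fre} for quantitative forms of the first statement and Iwaniec \cite{Iwa} for the second. A recent preprint \cite{OAI} proves that $j(a)\ll w^2/(\log\log 3w)^2$ whenever $a$ has at most $w$ distinct prime factors. We use that result only for part (c) below.

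\begin{corollary}\label{cor:f}
The following hold for large $n$.
\begin{enumerate}[(a)]
\item $f(n)=\big(1+O((\log\log n)^3/\log n)\big)\mc J(n)$, outside a set of $n$ of logarithmic density zero.
\item $f(n)\ll\mc J(n)\log^\ast n$.
\item $f(n)\ll(\log n)^2/(\log\log n\cdot\log\log\log n)^2$.
\end{enumerate}
\end{corollary}

The proof of Theorem~\ref{thm:main} has an enumerative part and a structural part, both valid below the threshold. The first needs a bound on only one of the intervals.

\begin{theorem}\label{thm:count}
Let $n\ge2$, let $I\subseteq[n]$ be an interval of length $m\ge\log n$, and let $J$ be any interval of length $m$. Then either $M(I,J)=0$ or $M(I,J)=m!\,c^m\,n^{O(1)}$.
\end{theorem}

\begin{theorem}\label{thm:hall}
There is an absolute constant $K$ such that the following holds for all intervals $I,J\subseteq[n]$ of the same even length $m\ge\log n$. Some bijection from $I$ to $J$ has at most $K\log^\ast m$ non-coprime pairs. A coprime matching exists if and only if, for every set $S$ of at most $K\log^\ast m$ elements of either interval, at least $|S|$ elements of the other are coprime to a member of $S$ of the opposite parity.
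\end{theorem}

Pomerance and Selfridge \cite{PS} proved Newman's conjecture that $M([n],J)>0$ for every interval $J$ of length $n$. By Theorem~\ref{thm:count} there are in fact $n!\,c^nn^{O(1)}$ such matchings, uniformly in $J$. For $J=[n]$, the $o(1)$ term in \cite{SS} is $\exp(-\Omega(\sqrt{\log n\log\log n}))$, and \cite[Section~1.2]{SS} raises the question of a power saving. We obtain $O((\log n)/n)$ for every $J$. Bohman and Peng were motivated by the lonely runner conjecture for small speeds; that application has since been extended by other methods (see \cite{Peng}).

\subsection{Proof techniques}
To count matchings we give a coprime pair $(s,t)$ a weight proportional to $g(s)g(t)$, where $g(s)$ is the product of $(p-1)/(p-2)$ over the odd primes $p\le m$ dividing $s$. These weights come from the entropy maximizer found in \cite{SS}, but we do not group integers by their prime factors. Instead we show that the weighted matrix is nearly doubly stochastic. The logarithm of its permanent then depends linearly on the error in the total weight, and only quadratically on the errors in the row and column sums. The main arithmetic step, in Section~\ref{sec:upper}, evaluates the total weight to within $O(\log n)$. Exceptional elements are absorbed by integers without small prime factors, as in \cite{SS}.

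For existence, the difficulty is that $\mc J(n)$ may be as small as $(\log n)^{1+o(1)}$. At that length no known sieve finds an element of $J$ coprime to a prescribed $s\le n$. Earlier proofs \cite{BP,PomM} begin with just such a bound for each $s$. We use instead that two elements of a short interval share few primes. The sieve can fail for $s$ only if $s$ is divisible by a large share of the primes in some range, and then the other elements of $I$ are not. This competition leaves $O(\log^\ast m)$ exceptional elements (Section~\ref{sec:threshold}). If two elements of $I$ have very few coprime partners, one of them misses many tiny primes. Spending these primes on its partners produces an integer $a\le n\log n$ with $j(a)>m$.

\subsection{Further directions}
We do not know whether $K\log^\ast m$ can be replaced by a constant in Theorem~\ref{thm:hall}, which would give $f(n)\asymp\mc J(n)$ for every $n$. It may even be enough to test singletons once $m/\log n$ is large. Our results do not determine the order of $\mc J(n)$ itself. They show that the growth of $f$ is the same problem.

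\subsection*{Notation}
Intervals consist of consecutive positive integers, and the length of an interval is its cardinality. The letters $p,q$ denote primes. Constants in $O(\cdot)$ and $\ll$ are absolute, and $n^{O(1)}$ is a positive quantity whose logarithm is $O(\log n)$ in absolute value. We write $\log^\ast x$ for the number of logarithms needed to bring $x$ to at most $1$. Let $P_y$ be the product of the odd primes up to $y$, and call an integer \emph{$y$-rough} if it is coprime to $P_y$. A \emph{line} of a matrix is a row or a column. We freely use Mertens' estimate $\sum_{p\le y}1/p=\log\log y+\mathrm{const}+O(1/\log y)$ and the bound $\varphi(d)\gg d/\log\log 3d$.

\section{Upper Bound}\label{sec:upper}

\subsection{Setup}
Let $I,J,m,n$ be as in Theorem~\ref{thm:count}. That theorem is trivial for bounded $m$, so we assume $m$ is large. Set
\[\ell=\frac m2,\quad k=\frac{\log n}{\log m},\quad L=\log\log m,\quad W=(\log m)^{30},\quad\eta=(\log m)^{-1/4},\quad H=k\sqrt{\log m}.\]
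Then $1\le k\le m/\log m$ and $H\le m/\sqrt{\log m}$. Also, $H$ times any fixed power of $L$ is $O(\log n)$.

The \emph{vertices} are the elements of the disjoint union of $I$ and $J$. A \emph{class} is the set of even elements, or the set of odd elements, of one of the intervals. Two classes are \emph{opposite} if they differ in both interval and parity. The \emph{neighbors} of a vertex are the elements of the opposite class coprime to it. For odd $d$, a class contains $\ell/d+O(1)$ multiples of $d$. Each interval contains at most $2m/d$ multiples of $d$ if $d\le m$, and at most one if $d>m$.

We use the fundamental lemma of sieve theory in the following form (see \cite[Lemma~6.3]{IK}).

\begin{lemma}\label{lem:sieve}
Let $y\ge2$, $u\ge1$, $X>0$, and let $\mc Q$ be a set of primes up to $y$. Suppose that a finite set of integers contains $X/d+O(1)$ multiples of each squarefree $d$ composed of primes from $\mc Q$. Then the number of its elements with no prime factor in $\mc Q$ is
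\[(1+O(e^{-u}))X\prod_{p\in\mc Q}(1-1/p)+O(y^u).\]
\end{lemma}

Fix a large absolute constant $u_0$ and put $z=m^{1/u_0}$. Taking $y=z$ and $u=u_0/2$, we see that for any set $\mc Q$ of odd primes up to $z$, every class has at least
\begin{equation}\label{eq:rough}
\frac m4\prod_{p\in\mc Q}(1-1/p)
\end{equation}
elements with no prime factor in $\mc Q$. In particular, it has $\gg m/L$ elements that are $W$-rough and $\gg m/\log m$ that are $z$-rough.

For a vertex $v$ let
\[\rho(v)=\sum_{p\mid v,\ W<p\le m}\frac1p,\]
and let $\beta(v)$ count the elements of the other interval that share with $v$ a prime greater than $m$. An element of $I$ has at most $k$ such prime factors, so
\begin{equation}\label{eq:beta}
\beta(s)\le k\quad(s\in I),\qquad\sum_{t\in J}\beta(t)\le km.
\end{equation}

\begin{lemma}\label{lem:share}
Let $S$ be a subset of $I$ or of $J$ with $|S|\le(\log m)^{11}$, and let $\mc Q$ be a set of primes in $(W,m]$. Then
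\[\sum_{s\in S}\ \sum_{p\in\mc Q,\ p\mid s}\frac1p\le\sum_{p\in\mc Q}\frac1p+\frac1{\log m}.\]
In particular $\sum_{s\in S}\rho(s)\le L$. For $\delta\ge(\log m)^{-10}$, each interval has at most $L/\delta$ elements with $\rho>\delta$, and the sum of $\rho$ over them is at most $L$.
\end{lemma}

\begin{proof}
A prime dividing $r$ elements of $S$ is counted $r\le1+\binom r2$ times. Two elements of $S$ share at most $\log m$ primes from $\mc Q$, since these primes divide their difference. The excess is therefore at most $|S|^2(\log m)/W\le1/\log m$. The second assertion follows since $\sum_{W<p\le m}1/p\le L-1$. It rules out a set of $\lfloor L/\delta\rfloor+1$ elements with $\rho>\delta$, which gives the third.
\end{proof}

Call $v$ \emph{light} if $\rho(v)\le\eta$, and \emph{heavy} otherwise. Call $v$ \emph{regular} if it is light and $\beta(v)\le\eta m$. Each interval has at most $L/\eta$ heavy vertices, and by \eqref{eq:beta} there are at most $(2L+k)/\eta=o(H)$ irregular vertices in all. Furthermore,
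\begin{equation}\label{eq:conflict}
v\text{ shares a prime }p>W\text{ with at most }2m\rho(v)+\beta(v)\text{ elements of the other interval}.
\end{equation}
Hence all but $3\eta m$ of the $W$-rough elements opposite to a regular vertex are its neighbors.

Most of the work for Theorem~\ref{thm:count} lies in the next statement. Its upper bound is proved in this section and its lower bound in Section~\ref{sec:lower}.

\begin{proposition}\label{prop:regular}
Let $A\subseteq I$ and $B\subseteq J$ be opposite classes. If $A'\subseteq A$ and $B'\subseteq B$ consist of regular vertices and $|A'|=|B'|=N\ge\ell-H$, then
\[M(A',B')=(cm/e)^N\,n^{O(1)}.\]
\end{proposition}

\subsection{A nearly doubly stochastic matrix}
For odd squarefree $r$ let $h(r)=\prod_{p\mid r}(p-2)^{-1}$, and define
\[g_y(s)=\prod_{p\mid\gcd(s,P_y)}\frac{p-1}{p-2}=\sum_{r\mid\gcd(s,P_y)}h(r),\qquad\kappa_y=\prod_{p\mid P_y}\Big(1-\frac1{(p-1)^2}\Big)\in[1/2,1].\]
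Write $g=g_m$ and $\kappa=\kappa_m$. We always have $g_y(s)\le\sum_{r\mid P_y}h(r)\ll\log y$, and
\begin{equation}\label{eq:light}
g(v)=(1+O(\rho(v)))\,g_W(v)\ll L\qquad\text{for light }v.
\end{equation}
For a class $A$, let $A^\ast$ be its set of light vertices. For odd squarefree $d\le m$ put
\[G_A(d)=\sum_{s\in A^\ast,\ d\mid s}g(s),\qquad X_d=\frac{\ell}{\kappa\varphi(d)},\qquad E_A(d)=G_A(d)-X_d.\]

\begin{lemma}\label{lem:E}
We have $E_A(d)\ll(\log m)^2$, and $E_A(d)\ll\sqrt{\log m}$ if $d\ge m/(\log m)^{10}$. Consequently $\sum_dE_A(d)^2\ll m\log m$, and $G_A(d)\ll m/\varphi(d)$ for $d\le m/\sqrt{\log m}$.
\end{lemma}

\begin{proof}
Expanding $g_y$ as a divisor sum gives
\[\sum_{s\in A,\ d\mid s}g_y(s)=\ell\sum_{r\mid P_y}\frac{h(r)}{\lcm(d,r)}+O(\log y).\]
For $y=m$ the main term is
\[\ell\prod_{p\mid d}\frac{1+h(p)}p\prod_{p\mid P_m,\ p\nmid d}\Big(1+\frac{h(p)}p\Big)=X_d.\]
Heavy vertices contribute $O((L/\eta)\log m)$, and the first bound follows.

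For $d\ge m/(\log m)^{10}$ take $y=W$. This changes the main term by a factor $1+O((\log m)/W)$, hence by $O(1)$. Removing heavy vertices costs $O(L^2/\eta)$. There are at most $2(\log m)^{10}$ multiples of $d$ in $A$, so replacing $g_W$ by $g$ on the light ones costs $O(L^2)$, by \eqref{eq:light} and Lemma~\ref{lem:share}. Since $L^2/\eta\ll\sqrt{\log m}$, the second bound follows. For the two consequences, split at $d=m/(\log m)^{10}$.
\end{proof}

For $y\ge2$, let $\mc D(y)$ be the set of squarefree $d\in(m/y^2,m]$ all of whose prime factors exceed $y$. By Lemma~\ref{lem:sieve}, an interval $(X,2X]$ with $X\ge y$ contains $O(X/\log y)$ such integers. The set $\mc D(y)\setminus\{1\}$ is covered by $O(\log y)$ of these intervals, so
\begin{equation}\label{eq:D}
\sum_{d\in\mc D(y)}\frac1d\ll1.
\end{equation}

Now fix opposite classes $A\subseteq I$ and $B\subseteq J$. We truncate M\"obius inversion at $m$, with error
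\[b(s,t)=\Big|\one_{\gcd(s,t)=1}-\sum_{d\mid\gcd(s,t),\ d\le m}\mu(d)\Big|.\]

\begin{lemma}\label{lem:boundary}
$\sum_{s\in A^\ast,\,t\in B^\ast}g(s)g(t)b(s,t)\ll m\log n$.
\end{lemma}

\begin{proof}
Coprime pairs contribute nothing. For any other pair let $p$ be the least prime factor of the odd number $\gcd(s,t)$. Pairing $d$ with $dp$ shows that $b(s,t)$ is at most the number of squarefree $d\mid\gcd(s,t)$ with $p\nmid d$ and $m/p<d\le m$. All prime factors of such a $d$ exceed $p$.

Let $x=\sqrt{\log m}$. The values $d>m/x$ contribute
\[\ll L^2\sum_{d>m/x}(m/d)^2\ll L^2mx\ll m\log n.\]

If $d\le m/x$ then $p>x$. As $d$ has at most $\log m$ prime factors, we get $\sum_{q\mid d}1/q\le1+\sum_{x<q\le\log m}1/q\ll1$. Thus $G_A(d)\ll m/d$ by Lemma~\ref{lem:E}. Suppose $p\in(y,y^2]$, where $y=x^{2^i}$ and $i\ge0$. Then $d\in\mc D(y)$. Given $d$ and $s$, there are at most $\log n/\log y$ choices of $p$, and then at most one choice of $t$, since $dp>m$. By \eqref{eq:light} and \eqref{eq:D} this range contributes
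\[\ll L\,\frac{\log n}{\log y}\sum_{d\in\mc D(y)}\frac md\ll2^{-i}m\log n,\]
because $\log y=2^{i-1}L$. Summing over $i$ finishes the proof.
\end{proof}

Define a matrix $a$ on $A^\ast\times B^\ast$ by
\[a_{st}=\frac\kappa\ell\,g(s)g(t)\one_{\gcd(s,t)=1},\]
and let $R(v)$ be the sum of the line indexed by $v\in A^\ast\sqcup B^\ast$.

\begin{lemma}\label{lem:matrix}
We have
\begin{enumerate}[(a)]
\item $\sum_{s,t}a_{st}=\ell+O(\log n)$;
\item $|R(v)-1|\ll L^2(\rho(v)+\beta(v)/m+1/W)$ for each $v$;
\item $\sum_v(R(v)-1)^2\ll L^5k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $d$ runs over odd squarefree integers up to $m$. Let $U(v)=g(v)\sum_{d\mid v}\mu(d)/\varphi(d)$. We first claim that
\begin{equation}\label{eq:U}
\sum_v|U(v)-1|\ll L^4.
\end{equation}
Extending the sum in $U(v)$ to all divisors of $\gcd(v,P_m)$ would give exactly $1$. An omitted divisor exceeds $m$. Listing its prime factors in decreasing order, we can write it as $dpr$, where $d\le m<dp$ and $d\in\mc D(p)$. The number $dp\le m^2$ divides at most one element $v$ of each class, and $\sum_{r\mid\gcd(v,P_m)}1/\varphi(r)\le g(v)\ll L$. Hence the left side of \eqref{eq:U} is
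\[\ll L^2\sum_{p\le m}\sum_{d\in\mc D(p)}\frac1{\varphi(dp)}\ll L^3\sum_{p\le m}\frac1p\ll L^4.\]

(a) By Lemma~\ref{lem:boundary},
\[\ell\sum_{s,t}a_{st}=\kappa\sum_d\mu(d)G_A(d)G_B(d)+O(m\log n).\]
Substitute $G_A(d)G_B(d)=X_dG_A(d)+X_dG_B(d)-X_d^2+E_A(d)E_B(d)$. By \eqref{eq:U}, the first two terms contribute
\[\ell\sum_vU(v)=\ell\big(|A^\ast|+|B^\ast|+O(L^4)\big)=2\ell^2+O(m\log m).\]
The third contributes $-\ell^2+O(m\log m)$, since $\sum_{r\mid P_m}\mu(r)/\varphi(r)^2=\kappa$ and the terms with $r>m$ total $O(L^2/m)$. The fourth contributes $O(m\log m)$ by Lemma~\ref{lem:E} and Cauchy--Schwarz.

(b) We treat $v=s\in A^\ast$; the argument for $B^\ast$ is the same. Let $Q=\gcd(s,P_W)$. Applying Lemma~\ref{lem:sieve} with $y=W$ and $y^u=\sqrt m$ to the multiples of each $r$ in $B$, we obtain
\[\sum_{\substack{t\in B\\\gcd(t,Q)=1}}g_W(t)=\sum_{r\mid P_W/Q}h(r)\Big(\frac\ell r\cdot\frac{\varphi(Q)}Q+O\Big(\frac m{W^2}\Big)\Big)=\frac{\ell}{\kappa_Wg_W(s)}+O\Big(\frac{Lm}{W^2}\Big).\]
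Delete from this sum the heavy $t$ and those sharing a prime greater than $W$ with $s$. By \eqref{eq:conflict} the change is $O(L(L/\eta+m\rho(s)+\beta(s)))$. Then replace $g_W(t)$ by $g(t)$, at a cost $\ll L\sum_{t\in B}\rho(t)\ll Lm/W$. Multiplying the resulting sum by $\kappa g(s)/\ell$ gives $R(s)$. Since $\kappa g(s)=(1+O(\rho(s)+1/W))\kappa_Wg_W(s)\ll L$, part (b) follows.

(c) For $s\in A^\ast$ we have
\[|R(s)-U(s)|\le\frac{g(s)}\ell\sum_{d\mid s}|E_B(d)|+\frac{g(s)}\ell\sum_{t\in B^\ast}g(t)b(s,t),\]
and likewise for columns. Sum this using $G_A(d),G_B(d)\ll Lm/d$, Lemmas~\ref{lem:E} and~\ref{lem:boundary}, and \eqref{eq:U}, to get
\[\sum_v|R(v)-1|\ll L(\log m)^3+\log n\ll(\log m)^4k.\]
Let $\theta(v)=\max(\rho(v),\beta(v)/m)\le1$ and $\delta=(\log m)^{-4}$. By (b), the vertices with $\theta(v)\le\delta$ contribute $\ll L^2\delta(\log m)^4k=L^2k$ to the sum in (c). Every other vertex contributes $O(L^4\theta(v))$, and the sum of $\theta$ over these is $O(L+k)$ by Lemma~\ref{lem:share} and \eqref{eq:beta}.
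\end{proof}

Let $A',B',N$ be as in Proposition~\ref{prop:regular}, and let $a'$ be the restriction of $a$ to $A'\times B'$. Write $T$ for the sum of its entries and $1-\eps_v$ for its line sums. We have deleted $O(H)$ lines from a matrix with entries $O(L^2/m)$. Since $H^2/m\le k$, Lemma~\ref{lem:matrix} gives
\begin{equation}\label{eq:sub}
T=N+O(\log n),\qquad\max_v|\eps_v|\ll L^2\eta,\qquad\sum_v\eps_v^2\ll L^5k.
\end{equation}

Every coprime matching of $A',B'$ has the same weight $(\kappa/\ell)^N\prod_{v\in A'\sqcup B'}g(v)$. With $\Gamma=\sum_{p>2}\frac1p\log\frac{p-1}{p-2}$, we have
\[\sum_{s\in A}\log g(s)=\sum_{p\mid P_m}\Big(\frac\ell p+O(1)\Big)\log\frac{p-1}{p-2}=\ell\Gamma+O(L).\]
As $\log g\ll L$ everywhere, the sum of $\log g$ over $A'$ is $N\Gamma+O(LH)$, and the same holds for $B'$. Comparing Euler factors shows that $\kappa^{-1}e^{-2\Gamma}=2c\,(1+O(1/m))$. Therefore
\begin{equation}\label{eq:convert}
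M(A',B')=\per(a')\,(cm)^N\,n^{O(1)}.
\end{equation}

\subsection{Completing the upper bound}
The following inequality comes from a weighted form of Radhakrishnan's proof \cite{Rad} of Br\'egman's theorem; compare \cite{BSY,CK}.

\begin{lemma}\label{lem:per-upper}
Let $w$ be a nonnegative $N\times N$ matrix whose entries sum to $T$, and let $\Theta=\max_\sigma\sum_sw_{s\sigma(s)}$, the maximum being over permutations. Then
\[\log\per(w)\le T-2N+(\Theta+1)\log(N+1)+1.\]
\end{lemma}

\begin{proof}
Assume $\per(w)>0$, and choose $\sigma$ with probability $\prod_sw_{s\sigma(s)}/\per(w)$. Given an order on the rows, let $Z_s$ be the sum of $w_{st}$ over the columns $t$ not assigned by $\sigma$ to earlier rows. The numbers $\prod_s(w_{s\sigma(s)}/Z_s)$ sum to at most $1$ over $\sigma$, being probabilities in a row-by-row sampling procedure. Nonnegativity of relative entropy thus gives $\log\per(w)\le\mathbb E\sum_s\log Z_s$.

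Order the rows by decreasing values of independent uniform variables $x_s\in[0,1]$, independent of $\sigma$. If $R_s$ is the sum of row $s$, then $\mathbb E[Z_s\mid\sigma,x_s]\le w_{s\sigma(s)}+x_sR_s$. Using $\log Z\le Z/y-1+\log y$ with $y=x_s+1/N$, we find
\[\mathbb E[\log Z_s\mid\sigma]\le w_{s\sigma(s)}\log(N+1)+R_s-1+\int_0^1\log(x+1/N)\,dx.\]
The integral is at most $-1+(1+\log(N+1))/N$. Now sum over $s$.
\end{proof}

Since $((p-1)/(p-2))^2\le1+9/p$, the sum of $g^2$ over a class is at most
\[\sum_{r\mid P_m}\Big(\frac\ell r+O(1)\Big)\prod_{p\mid r}\frac9p\ll m.\]
By Cauchy--Schwarz, $\Theta\ll1$ for the matrix $a'$. Lemma~\ref{lem:per-upper} and \eqref{eq:sub} give $\per(a')\le e^{-N}n^{O(1)}$, and \eqref{eq:convert} gives the upper bound in Proposition~\ref{prop:regular}.

We turn to Theorem~\ref{thm:count}, and assume $M(I,J)>0$. If $I$ and $J$ have $e_I$ and $e_J$ even elements, then each coprime matching has exactly $m-e_I-e_J\in\{0,1\}$ edges joining two odd numbers. Define a \emph{seed} to be a partial coprime matching that has this number of odd--odd edges, covers all irregular vertices, and has at most $H/2$ edges. The vertices left by a seed form two pairs $(A',B')$ as in Proposition~\ref{prop:regular}. A seed with $i$ edges therefore has at most $(cm/e)^{m-i}n^{O(1)}$ completions.

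Every coprime matching contains a seed obtained by first choosing the odd--odd edge, if there is one, and then repeatedly choosing a partner for the first uncovered irregular vertex. At most $m^{i+1}$ seeds with $i$ edges arise in this way. By Stirling's formula,
\[M(I,J)\le\sum_{i\le H}m^{i+1}(cm/e)^{m-i}n^{O(1)}\le m!\,c^m\,n^{O(1)}.\]

\section{Lower Bound}\label{sec:lower}

\subsection{Setup and preliminaries}
We keep the notation of Section~\ref{sec:upper}. The first lemma repairs the line sums of a matrix by moving weight along short walks. Its final step is the standard use of matrix scaling; see \cite{GS,KLR} for related bounds.

\begin{lemma}\label{lem:per-lower}
Let $w$ be a nonnegative $N\times N$ matrix with total sum $T$ and line sums $1-\eps_v$, whose nonzero entries are at least $1/(4N)$. Let $\delta>0$, and suppose that for each row $s$ and column $t$ there are at least $\delta N^2$ pairs $(s',t')$ with $w_{st'}w_{s't'}w_{s't}>0$. If $|\eps_v|\le\delta/100$ for all $v$, then
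\[\log\per(w)\ge T-2N-O\Big(\delta^{-2}\sum_v\eps_v^2\Big).\]
\end{lemma}

\begin{proof}
Let $\bar\eps=(N-T)/N$, which is the mean of $\eps_v$ over the rows and also over the columns, and let $\zeta=N^{-1}\sum_v|\eps_v|$. The matrix $\pi_{st}=(\eps_s+\eps_t-\bar\eps)/N$ has line sums $\eps_v$. The absolute values in its line $v$ sum to at most $|\eps_v|+\zeta$, so $\sum_{s,t}|\pi_{st}|\le2N\zeta$.

Write $\mathbf e_{st}$ for the matrix units. Let $F^{st}$ be the average of $\mathbf e_{st'}-\mathbf e_{s't'}+\mathbf e_{s't}$ over the pairs $(s',t')$ in the hypothesis. It is supported on the support of $w$. Its row $s$ and its column $t$ sum to $1$, and its other lines sum to $0$. Moreover,
\[|F^{st}_{uv}|\le\frac{\one_{u=s}+\one_{v=t}}{\delta N}+\frac1{\delta N^2}.\]
Thus $\Delta=\sum_{s,t}\pi_{st}F^{st}$ has line sums $\eps_v$ and satisfies
\[|\Delta_{uv}|\le\frac{|\eps_u|+|\eps_v|+4\zeta}{\delta N}\le\frac1{10N}.\]
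So $x=w+\Delta$ is doubly stochastic, with the same support as $w$. Summing over this support, and using $\zeta^2\le2N^{-1}\sum_v\eps_v^2$, we get
\begin{equation}\label{eq:KL}
\sum x_{st}\log\frac{x_{st}}{w_{st}}\le\sum\Big(\Delta_{st}+\frac{\Delta_{st}^2}{w_{st}}\Big)\le N-T+O\Big(\delta^{-2}\sum_v\eps_v^2\Big).
\end{equation}

By the Sinkhorn--Knopp theorem \cite{SK}, a nonnegative matrix with the same support as a doubly stochastic one can be scaled to be doubly stochastic. Thus $w_{st}=\lambda_s\lambda_ty_{st}$ with $y$ doubly stochastic and all $\lambda_v>0$. The theorem of Egorychev \cite{Ego} and Falikman \cite{Fal} gives $\per(y)\ge N!/N^N\ge e^{-N}$. Also,
\[\sum_v\log\lambda_v=\sum x_{st}\log\frac{w_{st}}{y_{st}}\ge\sum x_{st}\log\frac{w_{st}}{x_{st}},\]
as $x$ and $y$ have the same total sum. Since $\per(w)=\per(y)\prod_v\lambda_v$, the result follows from \eqref{eq:KL}.
\end{proof}

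The second lemma shows that most irregular vertices are easy to match.

\begin{lemma}\label{lem:absorb}
All but $O(k)$ irregular vertices have at least $H+m/(\log m)^2$ neighbors.
\end{lemma}

\begin{proof}
Suppose first that $k\ge\log m$. There are then at most $k$ heavy vertices, which we discard. By \eqref{eq:beta} the other irregular vertices lie in $J$. Let $A_0$ be the set of $W$-rough elements of a class of $I$. By \eqref{eq:beta}, at most $2k$ elements of $J$ share a prime greater than $m$ with more than half of $A_0$. Any other light vertex in the opposite class has at least $|A_0|/2-2\eta m\gg m/L$ neighbors. This suffices, since $H\le m/\sqrt{\log m}$.

Now suppose $k<\log m$, so that $H\le(\log m)^2$. Each class has $\gg m/\log m$ elements that are $z$-rough. An element $s\in I$ has at most $u_0k$ prime factors greater than $z$, and each of them divides at most $2m/z$ elements of $J$. Thus every $s\in I$ has $\gg m/\log m$ neighbors.

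At most $u_0H^2$ primes greater than $z$ divide two different irregular elements of $J$. Delete their multiples from the $z$-rough elements of a class of $I$, leaving a set $A_1$ with $|A_1|\gg m/\log m$. Each $s\in A_1$ shares an odd prime with at most $u_0k$ irregular elements of $J$. Hence all but $2u_0k$ irregular vertices of the opposite class have at least $|A_1|/2$ neighbors.
\end{proof}

\subsection{Proof of the lower bound}
We apply Lemma~\ref{lem:per-lower} to $a'$. Its nonzero entries are at least $\kappa/\ell\ge1/(4N)$. Let $A_0$ and $B_0$ be the sets of $W$-rough elements of $A'$ and $B'$. Both have size $\gg m/L$. By \eqref{eq:conflict}, for any $s\in A'$ and $t\in B'$, all but $9\eta m^2$ pairs $(s',t')\in A_0\times B_0$ satisfy $a_{st'}a_{s't'}a_{s't}>0$. So we may take $\delta\asymp L^{-2}$, and \eqref{eq:sub} gives
\[\log\per(a')\ge-N-O(\log n+L^9k)=-N-O(\log n).\]
With \eqref{eq:convert}, this completes the proof of Proposition~\ref{prop:regular}.

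To finish Theorem~\ref{thm:count}, fix one coprime matching of $I,J$. Keep its odd--odd edge, if any, and its edges at the $O(k)$ vertices excluded by Lemma~\ref{lem:absorb}. Suppose $i$ irregular vertices remain uncovered. Match them in turn to uncovered regular neighbors. Only $o(H)$ vertices are ever irregular or covered, so each step offers at least $m/(\log m)^2$ choices. The outcome is a seed with $i+O(k)$ edges, and different outcomes have no completion in common. By Proposition~\ref{prop:regular},
\[M(I,J)\ge\Big(\frac m{(\log m)^2}\Big)^i\Big(\frac{cm}e\Big)^{m-i-O(k)}n^{O(1)}=m!\,c^m\,n^{O(1)},\]
because $m^k=n$ and $iL\le HL\ll\log n$. This proves Theorem~\ref{thm:count}. \qed

\section{The Threshold}\label{sec:threshold}

\subsection{Vertices with few neighbors}
In this subsection both $I$ and $J$ lie in $[n]$, and $m\ge\log n$ is large. Then $\beta(v)\le k$ for every vertex, so all light vertices are regular. Let $Z$ be the set of vertices with fewer than $m/\log m$ neighbors.

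\begin{proposition}\label{prop:few}
$|Z|\ll\log^\ast m$.
\end{proposition}

\begin{proof}
Regular vertices have $\gg m/L$ neighbors. By symmetry it is enough to consider the heavy vertices of $I$. By Lemma~\ref{lem:share} at most one of them has $\rho>L/2$. Let $S$ consist of the others, so that $|S|\le L/\eta$. Put $V(s,y)=\prod_{p\mid\gcd(s,P_y)}(1-1/p)$. Then
\begin{equation}\label{eq:V}
V(s,m)\gg L^{-1}e^{-\rho(s)}\ge L^{-1}(\log m)^{-1/2}\qquad(s\in S).
\end{equation}

\emph{Step 1: sieving for one vertex.} Fix $s\in S$. By \eqref{eq:rough}, at least $mV(s,m)/4$ elements of the opposite class are coprime to $\gcd(s,P_z)$. For a prime $p\in(z,m]$, the number of these divisible by $p$ is
\[\ll(m/p)V(s,m/p).\]
This is trivial if $m/p<4$. Otherwise it follows from Lemma~\ref{lem:sieve} with $u=1$ and $y=\min(z,\sqrt{m/p})$, because $V(s,y)\ll V(s,m/p)$ and $V(s,m/p)\gg1/\log(m/p)$. Prime factors of $s$ greater than $m$ remove at most $k$ further elements. So $s$ has at least
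\begin{equation}\label{eq:degree}
mV(s,m)\Big(\frac14-O(\Phi(s))\Big)-k
\end{equation}
neighbors, where
\[\Phi(s)=\sum_{p\mid s,\ z<p\le m}\frac1p\cdot\frac{V(s,m/p)}{V(s,m)}.\]
In view of \eqref{eq:V} and $k\le m/\log m$, there is an absolute $\gamma>0$ such that $\Phi(s)\le\gamma$ implies $s\notin Z$.

\emph{Step 2: separating scales.} Let $y_i=m^{2^{-i}}$, and let $i_1$ be least with $y_{i_1}\le W^2$. Then $y_{i_1}>W$ and $2^{i_1}\le\log m$. The primes $p\le m$ with $m/p\le y_{i_1}$ have reciprocal sum $O(L/\log m)$, so by \eqref{eq:V} they contribute $o(1)$ to $\Phi(s)$. For $1\le i\le i_1$, let $\mc Q_i$ be the set of primes $p>z$ with $y_i<m/p\le y_{i-1}$, and define
\[\alpha_i(s)=2^i\sum_{p\in\mc Q_i,\ p\mid s}\frac1p,\qquad D_i(s)=\sum_{y_i<p\le m,\ p\nmid s}\frac1p.\]
Mertens' estimate gives $\sum_{p\in\mc Q_i}1/p\ll2^{-i}$ and $\sum_{y_i<p\le m}1/p=i\log2+O(1)$. The latter shows that $V(s,m/p)/V(s,m)\ll2^ie^{-D_i(s)}$ for $p\in\mc Q_i$. Hence, uniformly in $s\in S$,
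\begin{equation}\label{eq:Phi}
\Phi(s)\ll\Psi(s)+o(1),\qquad\text{where }\Psi(s)=\sum_{i=1}^{i_1}\alpha_i(s)e^{-D_i(s)}.
\end{equation}
Two applications of Lemma~\ref{lem:share} give
\begin{equation}\label{eq:compete}
\sum_{s\in S}\alpha_i(s)\ll1,\qquad D_i(s)+D_i(s')\ge i\log2-O(1)\quad(s\ne s').
\end{equation}
Note also that $D_i(s)$ is nondecreasing in $i$.

\emph{Step 3: one exception per block.} Say that $s\in S$ \emph{dominates at $i$} if $D_i(s)\le i/4$. Define $\tau_0=1$ and $\tau_{\nu+1}=\tau_\nu+\lceil e^{\tau_\nu/3}\rceil$. Only $O(\log^\ast m)$ of the blocks $[\tau_\nu,\tau_{\nu+1})$ meet $[1,i_1]$. In each block that contains an index at which some vertex dominates, take the least such index $i_0$, and mark one vertex $s_0$ dominating there. Let $S'$ be the set of elements of $S$ that are never marked.

Suppose $s\in S'$ and $i\in[\tau_\nu,\tau_{\nu+1})$. If $s$ does not dominate at $i$, then $e^{-D_i(s)}\le e^{-i/4}$. If it does, then $i\ge i_0$ and $s\ne s_0$ for this block, so \eqref{eq:compete} gives
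\[D_i(s)\ge D_{i_0}(s)\ge i_0(\log2-1/4)-O(1)\ge0.44\,\tau_\nu-O(1).\]
By the first bound in \eqref{eq:compete}, it follows that
\[\sum_{s\in S'}\Psi(s)\ll\sum_{i\ge1}e^{-i/4}+\sum_{\nu\ge0}\lceil e^{\tau_\nu/3}\rceil e^{-0.44\,\tau_\nu}\ll1.\]
By \eqref{eq:Phi}, all but $O(1)$ elements of $S'$ have $\Phi(s)\le\gamma$. Since $|S\setminus S'|\ll\log^\ast m$, we are done.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $F$ be a set of at most $|Z|$ disjoint pairs of vertices from opposite classes, not necessarily coprime, that covers $Z$. Then $F$ extends to a bijection from $I$ to $J$ in which all new pairs are coprime, except that one new pair has greatest common divisor $2$ if both intervals have a strict majority of even elements.
\end{lemma}

\begin{proof}
There are $O(L/\eta)$ heavy vertices, and those outside $Z$ have at least $m/\log m$ neighbors. So we can greedily match the uncovered ones to neighbors.

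Suppose both intervals have a strict majority of the same parity. Choose an uncovered $s\in I$ of that parity with $4\nmid s$. It is regular, so by \eqref{eq:conflict} there is an uncovered $W$-rough $t\in J$ of the same parity sharing no prime greater than $W$ with $s$. Add the pair $(s,t)$. Its greatest common divisor is $1$ in the odd case and $2$ in the even case.

In all cases the uncovered vertices are now regular, and opposite classes contain equally many of them. We have used $O(L/\eta)=o(H)$ pairs, so Proposition~\ref{prop:regular} completes the bijection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
For even $m$, every coprime matching joins opposite classes, so the stated condition is necessary. For bounded $m$ the theorem follows from Hall's theorem on taking $K$ large. Let $m$ be large, and take $K$ such that $|Z|\le K\log^\ast m$.

For the first assertion, cover $Z$ by arbitrary pairs from opposite classes and apply Lemma~\ref{lem:extend}. For sufficiency, Hall's theorem matches $Z\cap I$ to distinct neighbors, and likewise $Z\cap J$. By the Mendelsohn--Dulmage theorem \cite{MD}, if a subset of each side of a bipartite graph can be covered by a matching, then one matching covers both. Keep the edges of this matching that meet $Z$, and apply Lemma~\ref{lem:extend}.
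\end{proof}

\subsection{Comparison with Jacobsthal's function}
Let $I,J\subseteq[n]$ have length $m$, and let $v$ be a vertex. Modulo the odd part of $v$, consecutive elements of a class are twice a run of consecutive integers. Thus any $\mc J(n)$ consecutive elements of the opposite class include a neighbor of $v$, and
\begin{equation}\label{eq:blocks}
\text{every vertex has at least }\big\lfloor\lfloor m/2\rfloor/\mc J(n)\big\rfloor\text{ neighbors}.
\end{equation}
Close to the threshold we need a more economical argument.

\begin{lemma}\label{lem:fill}
Suppose the neighbors of $v$ are exactly $t_1,\ldots,t_i$, where $i\ge0$. If $q_1,\ldots,q_i$ are distinct odd primes not dividing $v$, then $j(2vq_1\cdots q_i)>m$.
\end{lemma}

\begin{proof}
Choose $x$ with $x\equiv v\pmod{2v}$ and $x\equiv-t_\nu\pmod{q_\nu}$ for each $\nu$. Let $t$ run over the interval other than that of $v$. If $t$ has the parity of $v$, then $x+t$ is even. If $t=t_\nu$, then $q_\nu\mid x+t$. In the remaining case $\gcd(v,t)>1$, and this number divides $x+t$. So none of the $m$ consecutive integers $x+t$ is coprime to $2vq_1\cdots q_i$.
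\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m\ge\mc J(n\log n)$. By \eqref{eq:known} we have $m/\log n\to\infty$, so the preceding results apply. Put $r=2|Z|+2\ll\log^\ast m$, and call a vertex \emph{poor} if it has fewer than $r$ neighbors. Poor vertices lie in $Z$. Since $2v\le n\log n$, Lemma~\ref{lem:fill} with $i=0$ shows that every vertex $v$ has a neighbor.

We claim that each interval has at most one poor vertex. If $m>(\log n)^3$, then by \eqref{eq:known} and \eqref{eq:blocks} every vertex has $\gg m^{1/3}$ neighbors, and none is poor. Suppose $m\le(\log n)^3$, so that $2(4\log m)^r\le\log n$. A poor vertex must then be divisible by all but fewer than $r$ of the odd primes up to $4\log m$. Indeed, otherwise Lemma~\ref{lem:fill} would give an integer $a\le n\log n$ with $j(a)>m$. By the prime number theorem, two poor vertices have a common divisor of size at least
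\[P_{4\log m}\,(4\log m)^{-2r}=m^{4-o(1)}>m.\]
Hence they cannot lie in the same interval, which proves the claim.

If there are two poor vertices and they are neighbors, pair them. Otherwise pair each poor vertex with any of its neighbors; these pairs are disjoint. Every other vertex of $Z$ has more than $2|Z|$ neighbors, so we may continue greedily until $Z$ is covered. Lemma~\ref{lem:extend} now gives a coprime matching, or, if both intervals have an even majority, the bijection described in the remark after Theorem~\ref{thm:main}. The count follows from Theorem~\ref{thm:count} and $\log n=o(m)$.

In particular every even $m\ge\mc J(n\log n)$ admits a matching. To account for the rounding in the definition of $f$, note that the argument used the hypothesis on $m$ only through \eqref{eq:known} and through the bound $j(a)\le m$ for \emph{even} $a\le n\log n$. For even $a$ the number $j(a)$ is even, being a gap between odd integers. So the argument also covers $m=\mc J(n\log n)-1$ when this is even, and $f(n)\le\mc J(n\log n)$.

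The lower bound is the observation in \cite{PomM}. Choose $a\le n$ with $j(a)=\mc J(n)$. There are $\mc J(n)-1$ consecutive integers none of which is coprime to $a$, and by periodicity we may take them in $[2,a]$. Let $m$ be the even member of $\{\mc J(n)-2,\mc J(n)-1\}$. Take $J$ to consist of $m$ of these integers and $I\subseteq[n]$ to contain $a$. Then $M(I,J)=0$, so $f(n)\ge m+2\ge\mc J(n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:f}]
(a) The function $F(x)=\log\mc J(e^x)$ is nonnegative and nondecreasing, and $F(x)\ll\log x$ for $x\ge2$ by \eqref{eq:known}. Hence for large $X$,
\[\sum_{3\le n\le e^X-1}\frac1n\log\frac{\mc J(n\log n)}{\mc J(n)}\ll\int_0^X\big(F(x+\log X)-F(x)\big)\,dx\le F(2X)\log X\ll(\log X)^2.\]
For all large $n\le e^X$ we have $(\log\log n)^3/\log n\ge(\log X)^3/X$. So the $n\le e^X$ for which the logarithm in the sum exceeds $(\log\log n)^3/\log n$ have reciprocal sum $O(X/\log X)=o(X)$. For the other $n$, apply Theorem~\ref{thm:main}.

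(b) Suppose $m\le n$ is at least a large constant times $\mc J(n)\log^\ast n$. By \eqref{eq:blocks} and Proposition~\ref{prop:few}, every vertex has more than $2|Z|$ neighbors. Cover $Z$ greedily and apply Lemma~\ref{lem:extend}.

(c) An integer $a\le n\log n$ has $O(\log n/\log\log n)$ distinct prime factors. Combine the bound quoted from \cite{OAI} with Theorem~\ref{thm:main}.
\end{proof}

\end{document}
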